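\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Note on the rigidity of the thermal history of decoupled massive particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an FLRW universe, decoupled massive particles have a Fermi--Dirac or Bose--Einstein spectrum whose effective mass, chemical potential and temperature all fall as $1/a$. We prove converses of this law in general globally hyperbolic spacetimes, with no assumption on the gas between last scattering and observation. After uniform decoupling, the form of the spectrum at one event forces the scaling, and no spacetime cools the gas with less spectral distortion than FLRW. If the last scattering surface is compact and has no conjugate points, isotropy on one later Cauchy surface forces the form itself. Finally, in a closed universe the gas can be in local equilibrium on two Cauchy surfaces only if it fills equal volumes on them.
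\end{abstract}

\section{Introduction}

In an FLRW universe with scale factor $a$, normalized to one at last scattering, the momentum of every free particle falls as $1/a$. Photons therefore stay thermal, at a redshifted temperature. Particles of mass $m>0$ do not. Extending a discussion by Weinberg \cite{Weinberg}, Zhang \cite{Zhang} showed that their occupation number is
\begin{equation}
f=\frac{1}{e^{W_e}\pm1},\qquad W_e=\frac{\sqrt{p^2+m_e^2}-\mu_e}{T_e},\label{form}
\end{equation}
where
\begin{equation}
(m_e,\mu_e,T_e)=\frac1a\,(m,\mu_L,T_L)\label{law}
\end{equation}
and $L$ refers to last scattering. See also \cite{Bernstein,Birrell}. It is natural to ask how much of this is due to the symmetry. Could another spacetime produce another scaling, or let a massive gas cool and end up thermal?

The classical results on general spacetimes \cite{Klein,Tauber,EGS} and their refinements \cite{Clarkson,Rasanen} assume that the gas is thermal or isotropic throughout a region of spacetime. But a relic such as the neutrino background is constrained only at last scattering and at observation, and isotropy at one instant does not imply an FLRW geometry \cite{Lim}. We know of no earlier converse of Eqs.~(\ref{form}) and (\ref{law}) from such data.

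This note gives three. Theorem \ref{T1} derives the momentum decay, and with it Eq.~(\ref{form}), from isotropy on one Cauchy surface. Theorem \ref{T2} derives Eq.~(\ref{law}) from the spectrum at one event, and gives a sharp lower bound on the departure from a thermal spectrum. Theorem \ref{T3} treats arbitrarily inhomogeneous decoupling.

Conventions follow \cite{Wald}, with $c=k_B=1$. The spacetime is smooth, four-dimensional and globally hyperbolic. No field equation or energy condition is imposed. A Cauchy surface means a smooth connected spacelike hypersurface that every inextendible causal curve meets exactly once. The last scattering surface $\Sigma_L$ is a Cauchy surface with future unit normal $N$ and induced metric $\gamma$. To its future the particles follow geodesics.

\section{Momentum Decay}

Let $u$ be a smooth field of observers on $\Sigma_L$, and let $Z$ be an observer at an event $y$ to the future of $\Sigma_L$. Write the four-momentum of a particle at $y$ as $EZ+\vec p$, with $\vec p\perp Z$ and $p=|\vec p\,|$. Let $E_L$, $\vec p_L$ and $p_L$ be the corresponding quantities measured by $u$ when the same particle crossed $\Sigma_L$.

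\paragraph{Fast particles.}
For $w$ in the closed unit ball of $Z^\perp$, the geodesic with tangent $Z+w$ at $y$ crosses $\Sigma_L$ transversally at one point $x(w)$, with tangent $k$. By the implicit function theorem, $x(w)$ and $\Lambda(w)=-u\cdot k$ are smooth on the ball, including its boundary. A particle moving in the unit direction $n$ has
\begin{equation}
w=vn,\qquad v=\sqrt{1-m^2/E^2},\qquad E_L=E\,\Lambda(vn).\label{exact}
\end{equation}
As $E\to\infty$ this gives
\begin{equation}
E_L=\lambda(n)E+O(E^{-1}),\qquad x(vn)=x(n)+O(E^{-2}),\label{fast}
\end{equation}
where $\lambda(n)=\Lambda(n)$ is the photon redshift factor $1+z$. What matters below is that $E_L$ has no term of order $E^0$.

\paragraph{Slow particles.}
Parallel transport $u$ from $x(w)$ to $y$ along the geodesic labelled by $w$. The result is a positive multiple of $Z+w'$ with $|w'|<1$. The continuous map $w\mapsto w'$ has a fixed point by Brouwer's theorem. The corresponding geodesic is tangent to $u$ at $\Sigma_L$, so
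\begin{equation}
\text{some particle through $y$ has } p_L=0.\label{rest}
\end{equation}

For the rest of this section take $u=N$. Suppose $Z$ is tangent to a geodesic that leaves $\Sigma_L$ normally at $x$. For $X\in T_x\Sigma_L$, let $Y$ be the Jacobi field along it with $Y=X$ and $Y'=\nabla_XN$ at $x$, and set $AX=Y(y)\in Z^\perp$. The map $A$ is the deformation of a cell of dust released at rest from $\Sigma_L$.

Let $J$ be the Jacobi field with $J=0$ and $J'=\vec p$ at $y$. It is orthogonal to the geodesic, so at $x$ it is tangent to $\Sigma_L$. To first order in $\vec p$ we therefore have $\vec p_L=J'-\nabla_JN$ at $x$. The Wronskian $Y\cdot J'-Y'\cdot J$ is constant and the extrinsic curvature is symmetric, so
\[
AX\cdot\vec p=X\cdot J'-\nabla_XN\cdot J=X\cdot(J'-\nabla_JN).
\]
Hence
\begin{equation}
p_L=|A^T\vec p\,|+O(p^2).\label{slow}
\end{equation}

\paragraph{Isotropy on one surface.}
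Now let $\Sigma$ be a Cauchy surface to the future of $\Sigma_L$, carrying a smooth field of observers $Z$, not necessarily normal to it. We assume the following.
\begin{itemize}
\item[(i)] $(\Sigma_L,\gamma)$ is compact and has no conjugate points. This includes all compact slices of non-positive curvature.
\item[(ii)] On $\Sigma$, the initial momentum does not depend on the direction of arrival: $p_L=P(y,p)$ for some function $P$.
\end{itemize}

Restricting the four-momentum to tangent vectors identifies the mass shell over a Cauchy surface with its cotangent bundle. Let $\theta=p_a\,dx^a$. On the mass shell, the generator of the geodesic flow lies in the kernel of $d\theta$, and $\theta$ takes the value $-m$ on it. Free streaming therefore defines a diffeomorphism $\Phi:T^*\Sigma_L\to T^*\Sigma$ with
\begin{equation}
\Phi^*\theta=\theta-m\,d\tau,\label{sympl}
\end{equation}
where $\tau$ is the proper time of transit. In particular $\Phi$ is symplectic and preserves phase-space volume.

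\medskip\noindent\emph{Step 1: the two surfaces are conformal.}
The normal geodesics define a smooth map $\varphi:\Sigma_L\to\Sigma$, which is onto by Eq.~(\ref{rest}). At a regular value of $\varphi$, the set of $\vec p$ with $p_L=0$ is finite and nonempty. By (ii) it is rotation invariant, so it is $\{0\}$. Regular values are dense by Sard's theorem, so the closed set $\{p_L=0\}$ contains all of $\{p=0\}$.

Both sets are compact connected three-dimensional submanifolds of $T^*\Sigma$, the first being the image of the zero section under $\Phi$. They therefore coincide. It follows that $\varphi$ is a diffeomorphism and that $Z$ is the velocity of the normal geodesics.

If $\tau_*(x)$ is the proper time from $x$ to $\varphi(x)$, then
\begin{equation}
d\varphi(X)=AX+d\tau_*(X)\,Z.\label{dphi}
\end{equation}
This vector is spacelike for $X\neq0$, so $A$ is invertible. By (ii) and Eq.~(\ref{slow}), $|A^T\vec p\,|$ depends only on $p$. Thus $A$ is an isometry times a smooth factor $a(y)>0$, and Eq.~(\ref{dphi}) also gives $|d\tau_*|_\gamma<a$. Since $\vec p_L$ is smooth and vanishes exactly at $\vec p=0$, the function $P$ is smooth for $p\ge0$, with $\partial_pP=a$ at $p=0$.

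Use $\varphi$ to identify $\Sigma$ with $\Sigma_L$, and translate the cotangent fibres by $m\,d\tau_*$. By Eq.~(\ref{dphi}), an arriving particle is then represented by the covector
\begin{equation}
q=A^T\vec p-(E-m)\,d\tau_*.\label{q}
\end{equation}
The map $\Phi$ becomes a diffeomorphism $\Psi$ of $T^*\Sigma_L$ that fixes the zero section pointwise. By Eq.~(\ref{sympl}), $\Psi^*\theta=\theta+d\beta$ for a smooth function $\beta$.

\medskip\noindent\emph{Step 2: one level of momentum.}
Fix $s>0$. Suppose that the level set $\{P=s\}$ is a smooth graph $p=r(y)>0$ on which $\partial_pP>0$. Put $\rho=ar/s$. We claim that $\rho\equiv1$.

Let $\langle\,\cdot\,\rangle$ be the volume average over $(\Sigma_L,\gamma)$. By Eq.~(\ref{q}), each fibre of the level set is a sphere of radius $s\rho$ centred at $-(E-m)\,d\tau_*$, where now $E=\sqrt{m^2+r^2}$. The map $\Psi$ takes the bundle of balls of radius $s$ onto the region bounded by these spheres, and it preserves volume. Hence
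\begin{equation}
\langle\rho^3\rangle=1.\label{vol}
\end{equation}

Since $E-m<r$ and $|d\tau_*|_\gamma<a$, each sphere encloses the origin. The level set is therefore the unit cosphere bundle of the Finsler metric of Randers type
\[
F(X)=s\rho\,|X|_\gamma-(E-m)\,d\tau_*(X).
\]
Two Hamiltonians that share a regular level set, and increase towards the same side of it, have the same oriented trajectories there. So $\Psi$ maps the trajectories of the $\gamma$-geodesic flow on $\{|q|_\gamma=s\}$ to those of the $F$-geodesic flow. The action $\int\theta$ is $s$ times the $\gamma$-length for the former, and the $F$-length for the latter.

Because $\Psi$ fixes the zero section, it lifts to the cotangent bundle of the universal cover of $\Sigma_L$, where it commutes with deck transformations. By compactness, on $\{|q|_\gamma=s\}$ it moves base points a bounded distance, and $\beta$ is bounded there.

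Any two points $y,y'$ of the cover are joined by a minimizing $F$-geodesic, by the Hopf--Rinow theorem \cite{BCS}. Its preimage under $\Psi$ is a $\gamma$-geodesic whose ends lie a bounded distance from $y$ and $y'$. The two actions differ by a bounded amount. Therefore
\begin{equation}
d_F(y,y')\ge s\,d_\gamma(y,y')-C,\label{dist}
\end{equation}
with $C$ independent of $y$ and $y'$.

As there are no conjugate points, every $\gamma$-geodesic in the cover is minimizing. For a unit speed $\gamma$-geodesic $c$ of length $\ell$, Eq.~(\ref{dist}) thus gives
\[
\int_0^\ell F(\dot c)\,dt\ge s\ell-C.
\]
Average this over the unit tangent bundle of $\Sigma_L$ with the Liouville measure, which the geodesic flow preserves. The part of $F$ that is odd in $\dot c$ drops out, leaving $s\ell\langle\rho\rangle\ge s\ell-C$. Letting $\ell\to\infty$ gives $\langle\rho\rangle\ge1$. With Eq.~(\ref{vol}),
\[
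\langle(\rho-1)^2(\rho+2)\rangle=\langle\rho^3\rangle-3\langle\rho\rangle+2\le0,
\]
which proves the claim.

\medskip\noindent\emph{Step 3: all levels.}
Let $s_0\ge0$ be the supremum of those $s$ for which $P=ap$ throughout $\{ap\le s\}$. Suppose that $s_0$ is finite. Then
\[
\{P=s_0\}=\{ap=s_0\}.
\]
For $s_0=0$ this is Step 1. For $s_0>0$ the right side is a compact five-manifold contained in the left side, which is a connected five-manifold.

On this set $\partial_pP=a>0$. Consequently $P>s_0$ wherever $ap>s_0$, and there is a $\delta>0$ such that $\partial_pP>0$ for $s_0\le ap\le s_0+\delta$. The sublevel sets of $P$ are compact, being images of ball bundles under $\Phi$. Hence $P$ has a minimum $s_1>s_0$ on $\{ap\ge s_0+\delta\}$.

Every level $s\in(s_0,s_1)$ now satisfies the hypothesis of Step 2, so $P(y,s/a)=s$ for all such $s$. This contradicts the definition of $s_0$. We have proved the following.

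\begin{theorem}\label{T1}
Under (i) and (ii), the normal geodesics of $\Sigma_L$ define a diffeomorphism $\varphi$ onto $\Sigma$ and arrive with velocity $Z$. There is a smooth function $a>0$ on $\Sigma$ such that the rest-space metric $h_{ab}=g_{ab}+Z_aZ_b$ pulls back under $\varphi$ to $a^2\gamma$. Every particle that arrives at $y\in\Sigma$, whatever its energy and path, has
\[
p=p_L/a(y).
\]
\end{theorem}

In \cite{Zhang} this law is obtained from the FLRW expansion along the whole path of the particle. The converse of Ehlers, Geren and Sachs \cite{EGS} needs isotropy over an interval of time. Here one instant suffices. The comparison of mean length with volume in Step 2 is Katok's argument for conformal metrics \cite{Katok}; see also \cite{Croke}. It becomes available because the slow particles supply the conformal map.

The intermediate geometry need not be FLRW: a Bianchi I torus satisfies (i) and (ii) whenever its three scale factors have grown by a common ratio on reaching $\Sigma$. Nor need $a$ be constant, as a tilted surface in an FLRW universe shows.

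Isotropy at a single event would not be enough. Take a large static flat torus and perturb it, with spherical symmetry about the worldline of a comoving observer at $y$, so as to focus the normal geodesics slightly. Confine the perturbation to a compact set between $\Sigma_L$ and $y$, strictly inside the past light cone. Then $p_L$ is isotropic at $y$ and equals $p$ for fast particles, while $a\ne1$ for slow ones.

We do not know whether (i) can be dropped. In particular, spherical and noncompact slices are not covered by Theorem \ref{T1}.

\section{Thermal Evolution}

Write the occupation number as $f=1/(e^W\pm1)$. The exponent $W$ is conserved along each trajectory. Suppose that the gas decouples in local equilibrium, with smooth velocity $u$, temperature $T_L>0$ and chemical potential $\mu_L$, where $\mu_L<m$ for bosons. Setting $\alpha_L=\mu_L/T_L$, we have at every later event
\begin{equation}
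W=\frac{E_L}{T_L(x)}-\alpha_L(x).\label{W}
\end{equation}
We say that the gas has the \emph{effective form} at $y$ if $W=W_e$ there, for some observer $Z$ and some $m_e\ge0$, $\mu_e$ and $T_e>0$. It is \emph{thermal} if this holds with $m_e=m$. We write $\alpha_e=\mu_e/T_e$, and call the decoupling \emph{uniform} if $T_L$ and $\mu_L$ are constant.

For uniform decoupling with $u=N$, the exponent $W$ is a strictly increasing function of $p_L$ alone. Isotropy of $f$ on $\Sigma$ is then the same as assumption (ii). Substituting $p_L=ap$ into Eq.~(\ref{W}) gives our first conclusion.

\begin{corollary}\label{C1}
Let the gas decouple uniformly, with $u=N$, on a surface satisfying (i). If $f$ is isotropic about a smooth field of observers on one later Cauchy surface, then Eqs.~(\ref{form}) and (\ref{law}) hold exactly on that surface, with the local scale factor $a(y)$.
\end{corollary}

\paragraph{One event.}
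We now drop (i) and allow any $u$. Fix an event $y$, an observer $Z$ and parameters $m_e,\mu_e,T_e$, and measure the spectral distortion by
\[
\varepsilon=\sup_{\vec p}\,|W-W_e|.
\]
Suppose that $\varepsilon$ is finite and $\alpha_L$ is constant. By Eq.~(\ref{fast}), at high energy
\[
W-W_e=\left(\frac{\lambda(n)}{T_L(x(n))}-\frac1{T_e}\right)E+\alpha_e-\alpha_L+O(E^{-1}).
\]
It follows that
\begin{equation}
T_e=\frac{T_L(x(n))}{\lambda(n)}\quad\text{for every }n,\qquad|\alpha_e-\alpha_L|\le\varepsilon.\label{tail}
\end{equation}

Next compare the peaks of the two spectra. Let $T_-$ and $T_+$ be the least and greatest values of $T_L$ on the compact set $J^-(y)\cap\Sigma_L$. Every particle has $E_L\ge m$, and by Eq.~(\ref{rest}) some particle has $E_L=m$. Hence
\[
\frac m{T_+}-\alpha_L\le\inf W\le\frac m{T_-}-\alpha_L.
\]
On the other hand $\inf W_e=m_e/T_e-\alpha_e$, and the two infima differ by at most $\varepsilon$. With Eq.~(\ref{tail}) we obtain
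\begin{equation}
\frac m{T_+}-2\varepsilon\le\frac{m_e}{T_e}\le\frac m{T_-}+2\varepsilon.\label{peak}
\end{equation}

For uniform decoupling, Eq.~(\ref{tail}) says that $\lambda$ is independent of direction and equals $T_L/T_e$. If moreover $\varepsilon=0$, then Eqs.~(\ref{tail}) and (\ref{peak}) give $\mu_e=\mu_L/\lambda$ and $m_e=m/\lambda$, and $W=W_e$ reduces to $p_L=\lambda p$. When $u=N$, this shows that exactly one normal geodesic passes through $y$, with tangent $Z$. Equation (\ref{slow}) then gives $AA^T=\lambda^2I$.

If instead we set $m_e=m$, Eq.~(\ref{peak}) becomes a lower bound on $\varepsilon$. To see that it is sharp, take an expanding FLRW universe, where $\lambda=a$. For the comoving observer and $T_e=T_L/a$,
\[
W-W_e=\alpha_e-\alpha_L-\frac{m^2(a^2-1)}{T_L\left(\sqrt{a^2p^2+m^2}+a\sqrt{p^2+m^2}\right)}.
\]
The last fraction decreases from $m(a-1)/T_L$ at $p=0$ to zero at infinity. Choosing $\alpha_e-\alpha_L=m(a-1)/2T_L$ gives $\varepsilon=m(a-1)/2T_L$, which is the bound. We collect these results.

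\begin{theorem}\label{T2}
Let $y$ be any event to the future of any last scattering surface.
\begin{itemize}
\item[(a)] If the decoupling is uniform and the gas has the effective form at $y$, then Eq.~(\ref{law}) holds with $a=1+z$, where the photon redshift $z$ is the same in all directions. Every particle at $y$ has $p=p_L/a$. If $u=N$, the dust cell arriving at $y$ has been stretched by the same factor $a$ in every direction.
\item[(b)] If the decoupling is uniform, every thermal exponent $W_{\rm th}$ of temperature $T$, with any rest frame and chemical potential, satisfies
\begin{equation}
\sup_{\vec p}\,|W-W_{\rm th}|\ge\frac m2\left|\frac1T-\frac1{T_L}\right|.\label{bound}
\end{equation}
For each $T<T_L$, equality is attained in an FLRW universe with $a=T_L/T$.
\item[(c)] If $\mu_L/T_L$ is constant and the gas is thermal at $y$, its temperature lies between the least and greatest values of $T_L$ on $J^-(y)\cap\Sigma_L$.
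\end{itemize}
\end{theorem}

Zhang observed that in FLRW the ratios of $m_e$, $\mu_e$ and $T_e$ stay fixed, and that the spectrum is not thermal unless $m=0$ \cite{Zhang}. By Theorem \ref{T2}, neither fact depends on the symmetry. In no spacetime can a uniformly decoupled massive gas be thermal at a new temperature, even at one event. In the measure $\varepsilon$, FLRW comes as close as is possible.

The conservation of the peak of $f$ also underlies the Tremaine--Gunn bound \cite{TG}. By itself it would allow a change of temperature to be offset by a change of chemical potential; Eq.~(\ref{tail}) is what excludes this. Accordingly, Eq.~(\ref{bound}) concerns the whole spectrum, including its tail, and makes no claim about a bounded range of momenta.

\paragraph{Two surfaces.}
Finally, let $u$, $T_L$ and $\mu_L$ all be arbitrary. Suppose that the gas has the effective form at every point of a later Cauchy surface $\Sigma$, with smooth $Z$, $m_e$, $\mu_e$ and $T_e$.

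Fix $y\in\Sigma$ and a direction $n$. Multiply $W=W_e$ by $m/E=\sqrt{1-v^2}$ and use Eq.~(\ref{exact}). This gives
\begin{equation}
\sqrt{1-v^2}\,\bigl[\alpha_L(x(vn))-\alpha_e\bigr]
=\frac{m\,\Lambda(vn)}{T_L(x(vn))}-\frac{\sqrt{m^2v^2+m_e^2(1-v^2)}}{T_e}.\label{parity}
\end{equation}
The right side and the square bracket are both smooth at $v=1$. The bracket and its first derivative must therefore vanish there, since otherwise the first or second derivative of the left side would diverge. Thus
\begin{equation}
\alpha_e(y)=\alpha_L(x(n)),\qquad d\alpha_L(X)=0,\quad\text{where } X=\partial_v\,x(vn)\big|_{v=1}.\label{alpha}
\end{equation}

Parametrize the light ray affinely by $t$, with $t=0$ and tangent $k=Z+n$ at $y$. Varying $v$ produces the Jacobi field with $J=0$ and $J'=n$ at $y$. Since $J\cdot k$ is an affine function of $t$, we have $J\cdot k=t$. At $\Sigma_L$ the vector $X$ differs from $J$ by a multiple of the null vector $k$, so $X\cdot k\neq0$.

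Now suppose that the gradient of $\alpha_L$ is nonzero at some point of $\Sigma_L$. Send a light ray from that point, with its spatial direction relative to $N$ along the gradient. It reaches $\Sigma$, so Eq.~(\ref{alpha}) applies to it. But for this ray $X\cdot k$ is a multiple of $d\alpha_L(X)=0$, a contradiction. Hence $\alpha_L$ is a constant $\alpha$, and $\alpha_e=\alpha$ on all of $\Sigma$.

Assume next that $\Sigma_L$, and hence $\Sigma$, is compact. Let $N_\Sigma$ be the future unit normal of $\Sigma$. The volume elements in the rest frame of the gas are
\[
dV=-(Z\cdot N_\Sigma)\,d{\rm vol}_\Sigma,\qquad dV_L=-(u\cdot N)\,d{\rm vol}_\gamma.
\]
Put $\zeta_e=m_e/T_e$ and $\zeta_L=m/T_L$, and let $\omega$ exceed the maxima of both.

On $\Sigma$, the region $W+\alpha\le\omega$ is the ball $p^2\le T_e^2(\omega^2-\zeta_e^2)$ in each fibre. The phase-space measure is $-(Z+\vec p/E)\cdot N_\Sigma\;d^3p\,d{\rm vol}_\Sigma$, and its odd part integrates to zero over a ball. The same holds on $\Sigma_L$. Since $\Phi$ preserves both $W$ and volume,
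\[
\int_\Sigma T_e^3\,(\omega^2-\zeta_e^2)^{3/2}\,dV=\int_{\Sigma_L}T_L^3\,(\omega^2-\zeta_L^2)^{3/2}\,dV_L.
\]
Expand both sides in powers of $1/\omega$. No binomial coefficient $\binom{3/2}{j}$ vanishes, so the integrals of $T^3\zeta^{2j}$ over the two surfaces agree for all $j\ge0$. The Weierstrass approximation theorem then gives
\begin{equation}
\int_\Sigma G(\zeta_e)\,T_e^3\,dV=\int_{\Sigma_L}G(\zeta_L)\,T_L^3\,dV_L\label{moments}
\end{equation}
for every continuous $G$. Take $G(\zeta)=\zeta^3$. When $m_e=m$, take also $G(\zeta)=\zeta^3H(m/\zeta)$ on the range of $\zeta_e$ and $\zeta_L$, with $H$ an arbitrary continuous function. This yields the last result.

\begin{theorem}\label{T3}
Let the gas be in an arbitrary smooth local equilibrium on $\Sigma_L$, and have the effective form, with smooth parameters, on one later Cauchy surface $\Sigma$. Then $\mu_L/T_L$ and $\mu_e/T_e$ are constant and equal. If the surfaces are compact, Eq.~(\ref{moments}) holds, and in particular
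\begin{equation}
\int_\Sigma m_e^3\,dV=m^3\int_{\Sigma_L}dV_L.\label{sum}
\end{equation}
If in addition the gas is thermal on $\Sigma$, it fills the same volume on the two surfaces, and its temperature has the same distribution by volume on both.
\end{theorem}

The constancy of $\mu/T$ is Klein's law, which is classically derived from equilibrium throughout a spacetime region \cite{Klein,Tauber}. Theorem \ref{T3} obtains it from two instants. The use of phase-space volumes as invariants is familiar from stellar dynamics \cite{LB}, and Chernov and Nemirovski related the volumes of two Cauchy surfaces through the redshifts of light rays \cite{CN}. Their volume relation is the massless counterpart of Eq.~(\ref{moments}) with $G=1$. The other moments, including Eq.~(\ref{sum}), require a mass.

Equation (\ref{sum}) is the form that $m_e\propto1/a$ takes without symmetry. It shows that once the volume filled by the gas in a closed universe has changed, the gas cannot be in local equilibrium on a Cauchy surface, whatever its temperature, chemical potential and velocity were at last scattering.

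\begin{thebibliography}{99}
\bibitem{Weinberg} S. Weinberg, \emph{Cosmology}, Oxford University Press (2008).
\bibitem{Zhang} H. Zhang, \emph{Note on the thermal history of decoupled massive particles}, arXiv:0808.1552.
\bibitem{Bernstein} J. Bernstein, \emph{Kinetic Theory in the Expanding Universe}, Cambridge University Press (1988).
\bibitem{Birrell} J. Birrell, C.-T. Yang, P. Chen and J. Rafelski, \emph{Relic neutrinos: Physically consistent treatment of effective number of neutrinos and neutrino mass}, arXiv:1212.6943.
\bibitem{Klein} O. Klein, Rev. Mod. Phys. \textbf{21} (1949) 531.
\bibitem{Tauber} G. E. Tauber and J. W. Weinberg, \emph{Internal state of a gravitating gas}, Phys. Rev. \textbf{122} (1961) 1342.
\bibitem{EGS} J. Ehlers, P. Geren and R. K. Sachs, \emph{Isotropic solutions of the Einstein--Liouville equations}, J. Math. Phys. \textbf{9} (1968) 1344.
\bibitem{Clarkson} C. A. Clarkson and R. K. Barrett, \emph{Does the isotropy of the CMB imply a homogeneous universe? Some generalised EGS theorems}, gr-qc/9906097.
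\bibitem{Rasanen} S. R\"as\"anen, \emph{On the relation between the isotropy of the CMB and the geometry of the universe}, arXiv:0903.3013.
\bibitem{Lim} W. C. Lim, U. S. Nilsson and J. Wainwright, \emph{Anisotropic universes with isotropic cosmic microwave background radiation}, gr-qc/9912001.
\bibitem{Wald} R. M. Wald, \emph{General Relativity}, University of Chicago Press (1984).
\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer (2000).
\bibitem{Katok} A. Katok, \emph{Four applications of conformal equivalence to geometry and dynamics}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988) 139.
\bibitem{Croke} C. B. Croke and N. S. Dairbekov, \emph{Lengths and volumes in Riemannian manifolds}, Duke Math. J. \textbf{125} (2004) 1.
\bibitem{TG} S. Tremaine and J. E. Gunn, Phys. Rev. Lett. \textbf{42} (1979) 407.
\bibitem{LB} D. Lynden-Bell, Mon. Not. R. Astron. Soc. \textbf{136} (1967) 101.
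\bibitem{CN} V. Chernov and S. Nemirovski, \emph{Redshift and contact forms}, arXiv:1709.01741.
\end{thebibliography}

\end{document}
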